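\documentclass[prd,aps,nofootinbib,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Analyticity, S-wave contributions and individual $\pi\pi$ phase shifts in $D\to\pi\pi\ell\bar\nu$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much of the $D^-\to\pi^+\pi^-\ell\bar\nu$ amplitude is fixed by its angular distribution when no form factor or lineshape is assumed. The Pais--Treiman method keeps the S and P waves and gives one phase difference. We keep all partial waves, with all phases unknown. We show that analyticity in the pion helicity angle and the Watson theorem then determine the amplitude up to an overall sign, for any lepton mass. The S-wave branching fraction and each individual $\pi\pi$ phase shift are therefore observables, and we give a convergent procedure for reconstructing them. The result requires one non-degeneracy condition, which we relate to the $D\pi$ threshold in the crossed channel. For the electron mode we also derive formulas for $\delta_0-\delta_1$, $\delta_2-\delta_1$ and the S-wave spectrum in terms of angular moments, which are exact in the presence of a D wave of any size. Once an F wave is included, the $q^2$-integrated distribution in general no longer fixes $\delta_0-\delta_1$.
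\end{abstract}

\maketitle

\section{Introduction}

Semileptonic $D$ decays measure the Cabibbo--Kobayashi--Maskawa element $|V_{cd}|$ and the heavy-to-light form factors. With two pions in the final state they also probe light-meson dynamics. The pions have no other hadron to scatter from, so by the Watson theorem~\cite{Watson} each elastic partial wave carries the $\pi\pi$ phase shift $\delta_J$. The S wave is of special interest, both as the channel of the $f_0(500)$ and $f_0(980)$ and as a background to $D\to\rho\ell\bar\nu$.

Shi, Wang and Zhao~\cite{SWZ} wrote the angular distribution of $D\to\pi\pi\ell\bar\nu$ for arbitrary partial waves, and proposed using it to study the phase shifts. Keeping the S and P waves, they predicted an S-wave branching fraction of $(6.99\pm2.46)\times10^{-4}$ in the electron mode below 1~GeV. This number rests on a conjectured matching to the $D\to f_0$ form factor, and has a further uncertainty of about $40\%$ from the pion scalar form factor. BESIII later found $(6.30\pm0.43\pm0.32)\times10^{-4}$ for the $f_0(500)$ component, in a fit with parametrized lineshapes and form factors~\cite{BES19}. Dipion form factors have also been treated with dispersion relations~\cite{Kang,Herren} and light-cone sum rules~\cite{Akopov}. Each of these approaches needs a calculation or a parametrization of the hadronic amplitude.

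The method of Pais and Treiman~\cite{PT} needs neither. It gives $\tan(\delta_0-\delta_1)$ as a ratio of two angular moments, provided that only S and P waves are present. Colangelo, Knecht and Stern~\cite{CKS} calculated the correction from higher waves in $K_{e4}$ decays with chiral perturbation theory, and found it to be below $1\%$. That expansion does not apply over the phase space of a charm decay. The method has been proposed for $D\to K\pi\ell\nu$~\cite{Anant}, and recently for $B\to D\pi\ell\nu$ by Du {\it et al.}~\cite{Du}, who leave the inclusion of the D wave to future work. A D wave has since been observed in $D\to\bar K\pi\ell\nu$~\cite{BES26}.

With infinitely many waves there is an obstacle of principle. The distribution does not change if all helicity amplitudes are multiplied by a common phase that depends on the pion angle. Such a phase mixes the partial waves, and so it alters both the phase shifts and the S-wave rate. This is the continuum ambiguity of partial-wave analysis~\cite{BB,Svarc}. For a single scattering amplitude in the inelastic region, it survives even when the dispersive and absorptive parts are required to be analytic in their Lehmann ellipses~\cite{AJW}. In pion photoproduction Grushin and collaborators fixed the phase by supplying the high multipoles from the real pion-pole term (see Ref.~\cite{Workman}). Their idea that high waves can serve as a phase reference is the closest precedent for the present work. In $D$ decays, however, the high waves are unknown.

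In this paper we show that they need not be known. The decay has three spin-one helicity amplitudes, and the data fix the plane spanned by their real and imaginary parts. The imaginary part is analytic in a larger domain than the real part, and this singles out its direction within the plane. Under a non-degeneracy condition the continuum ambiguity then disappears, and the S-wave rate and the individual $\delta_J$ follow from the distribution with no truncation and no form-factor input.

In Sec.~II we set out the analytic properties of the amplitudes and discuss the non-degeneracy condition. In Sec.~III we invert the angular distribution, and then extend the Pais--Treiman formula exactly to the D wave. Section~IV contains our conclusions. Two technical proofs are collected in the appendices.

\section{Heavy-to-light transition amplitudes}

We consider $D^-(p_D)\to\pi^+(p_1)\pi^-(p_2)\ell^-\bar\nu$ in the isospin limit, without photonic corrections. We define $P=p_1+p_2$, $Q=p_1-p_2$, $q=p_D-P$ and
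\begin{equation}
s=P^2,\qquad \sigma=\sqrt{1-4m_\pi^2/s},\qquad \lambda=(m_D^2-s-q^2)^2-4sq^2 .
\end{equation}
The angles are those of Ref.~\cite{SWZ}. The polar angles $\theta$ of the $\pi^+$ and $\theta_l$ of the $\ell^-$ are measured in the dipion and dilepton rest frames, and $\phi$ is the angle between the two decay planes. We write $z=\cos\theta$. Unless stated otherwise, $(s,q^2)$ is a fixed interior point of the phase space.

\subsection{Partial waves and analyticity}

We use the transversity amplitudes of Ref.~\cite{SWZ}, which include the phase-space and coupling factors:
\begin{align}
A_{0,t}&=\sum_{J\ge0}A^{(J)}_{0,t}\sqrt{\frac{2J+1}{4\pi}}\,P_J(z),&
A_{\|,\perp}&=\sin\theta\sum_{J\ge1}A^{(J)}_{\|,\perp}\sqrt{\frac{2J+1}{4\pi J(J+1)}}\,P_J'(z).
\label{eq:pw}
\end{align}
We remove the constant weak phase and choose the convention in which these amplitudes would be real without rescattering. In the elastic region the Watson theorem then reads
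\begin{equation}
A^{(J)}_i=a^{(J)}_i(s,q^2)\,e^{i\delta_J(s)},\qquad a^{(J)}_i\ \text{real},
\label{eq:watson}
\end{equation}
with isospin 0 for even $J$ and 1 for odd $J$. The three spin-one amplitudes form a vector,
\begin{equation}
h(z)=\Big(A_0,\ \frac{A_\|}{\sin\theta},\ \frac{A_\perp}{\sin\theta}\Big)^T=r(z)+i\,v(z),
\qquad n(z)=r(z)\times v(z),
\end{equation}
where $r$ and $v$ are real on $[-1,1]$. Away from this interval, $r$ and $v$ denote their analytic continuations. We call an analytic function {\it real} if it is real on $[-1,1]$. Dot and cross products contain no complex conjugation.

At fixed $s$ and $q^2$, the nearest singularities in $z$ are the $D\pi$ thresholds of the crossed channels. The $D^*$ lies above threshold, so its pole is on an unphysical sheet. Since
\begin{equation}
t=(p_D-p_1)^2=\tfrac12\big(m_D^2+2m_\pi^2+q^2-s-\sigma\sqrt\lambda\,z\big),
\end{equation}
the threshold $t_0=(m_D+m_\pi)^2$ lies at $z=-z_0$, where
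\begin{equation}
z_0=\frac{m_D^2+4m_Dm_\pi+s-q^2}{\sigma\sqrt\lambda}\equiv\cosh\xi_D>1 .
\end{equation}
The threshold in $(p_D-p_2)^2$ lies at $z=+z_0$.

Let $E(\xi)$ be the interior of the ellipse with foci $\pm1$ and semi-major axis $\cosh\xi$. We call an amplitude {\it admissible} if
\begin{itemize}
\item[(A1)] $h$ is analytic in $E(\xi_D)$;
\item[(A2)] $v$ is analytic in $E(\xi_1)$ for some $\xi_1>\xi_D$.
\end{itemize}
Property (A1) is the usual fixed-$s$ analyticity on which dispersive treatments of four-body semileptonic decays are based~\cite{Kang,Herren,CPS}. We assume it.

In the elastic region (A2) is not a separate assumption. We use two known results. First, a function is analytic in $E(\xi)$ if and only if its coefficients $f_J$ in a Jacobi series, such as those in Eq.~\eqref{eq:pw}, obey $\limsup|f_J|^{1/J}\le e^{-\xi}$ (Theorem 9.1.1 of Ref.~\cite{Szego}). Second, the $\pi\pi$ scattering amplitude at a physical energy is analytic in an ellipse around $[-1,1]$~\cite{Lehmann}. Its partial waves are proportional to $e^{i\delta_J}\sin\delta_J$, so $\limsup|\sin\delta_J|^{1/J}\le e^{-\xi_\pi}$ for some $\xi_\pi>0$. From (A1) and Eq.~\eqref{eq:watson},
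\begin{equation}
\limsup_{J\to\infty}\big|\im A_i^{(J)}\big|^{1/J}
=\limsup_{J\to\infty}\big|a_i^{(J)}\sin\delta_J\big|^{1/J}\le e^{-\xi_D-\xi_\pi}.
\end{equation}
This is (A2) with $\xi_1=\xi_D+\xi_\pi$.

The two ellipses are well separated. At $\sqrt s=0.775$~GeV and $q^2=0$ one has $z_0\simeq1.9$. Two-pion exchange in $\pi\pi$ scattering corresponds to $e^{-\xi_\pi}=(\sqrt s-2m_\pi)/(\sqrt s+2m_\pi)$, which gives $\cosh\xi_1\simeq3.8$.

\subsection{The $D\pi$ threshold and non-degeneracy}
\label{sec:threshold}

We call an admissible amplitude {\it non-degenerate} if it has the following property.
\begin{itemize}
\item[(N)] $n\not\equiv0$, and $w\equiv0$ is the only real vector function that is analytic in some $E(\xi)$ with $\xi>\xi_D$ and satisfies $w\cdot h=0$ on $[-1,1]$.
\end{itemize}
Such a $w$ would be parallel to $n$. Thus (N) says that the direction of $n$ is itself singular at the boundary of the small ellipse.

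A crossed-channel threshold produces such a singularity. Near a two-particle threshold an amplitude has the square-root form~\cite{ELOP}
\begin{equation}
r(z)=r_a(z)+\sqrt{z+z_0}\;r_b(z),
\label{eq:sqrt}
\end{equation}
with $r_a$ and $r_b$ analytic at $z=-z_0$. By (A2), $v$ is analytic there too.

\begin{lemma}\label{lem:N}
If an admissible amplitude has the form \eqref{eq:sqrt}, and $\Delta(z)=\det(r_a,r_b,v)$ does not vanish identically, then it is non-degenerate.
\end{lemma}

\pf Let $w$ be as in (N). Then $w\cdot r=0$ and $w\cdot v=0$ on $[-1,1]$, and both identities continue along the real axis up to $-z_0$. The function $\sqrt{z+z_0}$ is not a ratio of functions analytic at $-z_0$. Hence $w\cdot r_a$ and $w\cdot r_b$ vanish separately. So $w$ is orthogonal to three independent vectors wherever $\Delta\ne0$, and $w\equiv0$. In the same way, $n\equiv0$ would imply $r_b\times v\equiv0$ and thus $\Delta\equiv0$. \epf

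We now examine whether $\Delta$ can vanish identically in QCD. Up to an overall factor and a term along $q^\mu$, the hadronic current is
\begin{equation}
F\,P^\mu+G\,Q^\mu+iH\,\epsilon^{\mu\nu\alpha\beta}q_\nu P_\alpha Q_\beta .
\end{equation}
The components of $h$ are real, nonzero, $z$-independent multiples of $\frac12\sqrt\lambda F+\sigma(P\cdot q)zG$, $G$ and $H$~\cite{PT,CKS}. The standard structure near the $\pi\pi$ and $D\pi$ thresholds is
\begin{equation}
(F,G,H)=f_a+\sqrt{t_0-t}\;f_b+i\sigma f_c ,
\label{eq:corner}
\end{equation}
where the vectors $f_{a,b,c}$ are real and analytic in $s$, $t$ and $q^2$. A term $i\sigma\sqrt{t_0-t}$ is excluded by (A2). Then $\Delta$ equals $\det(f_a,f_b,f_c)$ times a nonzero kinematic factor.

This determinant can be evaluated at $s=4m_\pi^2$, $t=t_0$. A wave of angular momentum $J$ contributes to a discontinuity with the power $2J+1$ of the relative momentum, so only S waves enter $f_b$ and $f_c$ at this point.
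\begin{itemize}
\item An S-wave pion pair gives a current along $P^\mu$. Hence $f_c=c_{\pi\pi}(1,0,0)$, where $c_{\pi\pi}$ is proportional to the isoscalar $\pi\pi$ scattering length times the S-wave form factor at threshold.
\item An S-wave $D\pi$ pair that turns into the pion $p_2$ gives a current along $p_2^\mu=(P-Q)^\mu/2$. Hence $f_b=c_{D\pi}(1,-1,0)$. This channel is $D^-\pi^-$, so $c_{D\pi}$ is proportional to the isospin-$3/2$ scattering length times the S-wave $D\pi\to\pi$ form factor at threshold.
\end{itemize}
We obtain
\begin{equation}
\det(f_a,f_b,f_c)\Big|_{s=4m_\pi^2,\;t=t_0}=c_{\pi\pi}\,c_{D\pi}\,H .
\label{eq:product}
\end{equation}
This is a single product, in which no cancellation can occur.

Suppose that Eq.~\eqref{eq:corner} holds near $t=t_0$ throughout the elastic region. A nonzero analytic function vanishes only on a set of measure zero. Then (N) holds for almost every $(s,q^2)$ in that region, unless one of the two scattering lengths is zero or one of the three form factors in Eq.~\eqref{eq:product} is zero for all $q^2$. We know of no symmetry that would enforce this. We have not excluded it from first principles, however, and so we keep (N) as an explicit hypothesis.

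\section{Inversion of the full angular distribution of $D\to\pi\pi\ell\bar\nu$}

With $\hat m_l^2=m_l^2/q^2$ and $\beta_l=1-\hat m_l^2$, the distribution is~\cite{PT,SWZ}
\begin{align}
\frac{{\rm d}^5\Gamma}{{\rm d}s\,{\rm d}q^2\,{\rm d}z\,{\rm d}\cos\theta_l\,{\rm d}\phi}
=\frac38\Big[&I_1+I_2\cos2\theta_l+I_3\sin^2\theta_l\cos2\phi+I_4\sin2\theta_l\cos\phi+I_5\sin\theta_l\cos\phi\nonumber\\
&+I_6\cos\theta_l+I_7\sin\theta_l\sin\phi+I_8\sin2\theta_l\sin\phi+I_9\sin^2\theta_l\sin2\phi\Big],
\end{align}
where, for arbitrary partial waves,
\begin{align}
I_1&=(1+\hat m_l^2)|A_0|^2+2\hat m_l^2|A_t|^2+\tfrac12(3+\hat m_l^2)\big(|A_\perp|^2+|A_\||^2\big),\nonumber\\
I_2&=\tfrac12\beta_l\big(|A_\perp|^2+|A_\||^2-2|A_0|^2\big),\qquad
I_3=\beta_l\big(|A_\perp|^2-|A_\||^2\big),\qquad I_4=2\beta_l\re(A_0A_\|^*),\nonumber\\
I_5&=4\re\big(A_0A_\perp^*-\hat m_l^2A_tA_\|^*\big),\qquad
I_6=4\re\big(A_\|A_\perp^*+\hat m_l^2A_tA_0^*\big),\nonumber\\
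I_7&=4\im\big(A_0A_\|^*-\hat m_l^2A_tA_\perp^*\big),\qquad
I_8=2\beta_l\im(A_0A_\perp^*),\qquad I_9=2\beta_l\im(A_\perp A_\|^*).
\label{eq:I}
\end{align}
The nine angular functions are linearly independent, so each $I_i(z)$ is observable.

\subsection{Removal of the lepton mass}

For a massless lepton the $I_i$ give the matrix $M(z)=h\,h^\dagger$ directly. For a muon, four of them also contain $A_t$, but this causes no loss of information.

\begin{lemma}\label{lem:mass}
For any lepton mass, $I_2,\dots,I_9$ determine $M(z)$.
\end{lemma}

\pf Define
\begin{equation}
g=(-A_\|,\,-iA_\perp,\,A_0)^T,\qquad C=\re(gg^\dagger),\qquad k=\re g\times\im g ,
\end{equation}
so that $g_ig_j^*=C_{ij}-i\epsilon_{ijl}k_l$. Equation~\eqref{eq:I} becomes
\begin{align}
&2I_2=\beta_l(C_{11}+C_{22}-2C_{33}),\qquad I_3=\beta_l(C_{22}-C_{11}),\qquad
(I_4,I_8,I_9)=-2\beta_l\,(C_{13},C_{23},C_{12}),\label{eq:quad}\\
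&\tfrac14(I_5,I_7,I_6)^T=k+\hat m_l^2\big(\re A_t\;\re g+\im A_t\;\im g\big).\label{eq:dip}
\end{align}
Equation~\eqref{eq:quad} gives the traceless part of $C$. The matrix $C$ is positive semidefinite, and its range is spanned by $\re g$ and $\im g$. Its lowest eigenvalue is therefore zero, which fixes the trace. In Eq.~\eqref{eq:dip}, $k$ lies in the kernel of $C$ and the mass term lies in its range. Orthogonal projection onto the kernel gives $k$. This determines $gg^\dagger$ and hence $M$. \epf

The vector $n$ is observable, because $\im M_{ij}=-\epsilon_{ijl}n_l$. For a massless lepton,
\begin{equation}
n=\Big(\frac{I_9}{2\sin^2\theta},\ \frac{I_8}{2\sin\theta},\ -\frac{I_7}{4\sin\theta}\Big)^T .
\label{eq:n}
\end{equation}
Moreover, $w\cdot h=0$ is equivalent to $Mw=0$ for real $w$. Condition (N) is thus a property of the distribution itself.

\subsection{S-wave width and individual phase shifts}

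The imaginary part of the amplitude satisfies the linear equation $v\cdot n=0$, whose coefficients are measured. At each $z$ this leaves a plane of solutions. Analyticity selects one direction in that plane.

\begin{lemma}\label{lem:key}
Let $h$ be admissible and non-degenerate. Let $p$ be a real vector function, analytic in some $E(\xi)$ with $\xi>\xi_D$. If $p\cdot n=0$ on $[-1,1]$, then $p\times v\equiv0$.
\end{lemma}

\pf The vector $w=p\times v$ is real and analytic in an ellipse larger than $E(\xi_D)$. It obeys $w\cdot v=0$ and $w\cdot r=-p\cdot n=0$. Hence $w\cdot h=0$, and (N) gives $w\equiv0$. \epf

Our main result follows.

\begin{theorem}\label{th:unique}
Let $h$ be admissible and non-degenerate. If an admissible amplitude $h'$ gives the same angular distribution, then $h'=h$ or $h'=-h$.
\end{theorem}

\pf By Lemma~\ref{lem:mass}, $h'h'^\dagger=hh^\dagger$. In particular $n'=n$, so $v'\cdot n=0$, and Lemma~\ref{lem:key} gives $v'\times v\equiv0$. The vector $n$ is analytic and not identically zero, so it has finitely many zeros in $[-1,1]$. At every other point $h'=e^{i\alpha(z)}h$ with $\alpha$ real. There
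\begin{equation}
v'=v\cos\alpha+r\sin\alpha,\qquad 0=v'\times v=n\sin\alpha .
\end{equation}
Thus $h'(z)=\pm h(z)$ at each such point. One of the analytic functions $h'-h$ and $h'+h$ has infinitely many zeros in $[-1,1]$, and so vanishes identically. \epf

For $m_l\ne0$ the timelike amplitude is fixed as well, provided that $\im A_0\not\equiv0$. Indeed, Eq.~\eqref{eq:dip} can be solved for $A_t$ wherever $k\neq0$. If $k_2=\im(A_0A_\|^*)$ vanished identically, the nonzero vector $w=(v_\|,-v_0,0)$ would violate (N).

Every partial wave can now be projected out of Eq.~\eqref{eq:pw}. The S-wave width is
\begin{equation}
\frac{{\rm d}^2\Gamma_S}{{\rm d}s\,{\rm d}q^2}
=\pi\Big(1+\frac{\hat m_l^2}{2}\Big)\Big|\int_{-1}^1{\rm d}z\,A_0\Big|^2
+\frac{3\pi}{2}\hat m_l^2\Big|\int_{-1}^1{\rm d}z\,A_t\Big|^2 .
\label{eq:GS}
\end{equation}
In the elastic region the phase shift of every wave that is produced is
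\begin{equation}
\delta_J=\arg A_i^{(J)}\pmod\pi .
\label{eq:deltaJ}
\end{equation}
The remaining sign drops out of both expressions. Equation~\eqref{eq:deltaJ} gives $\delta_0$ itself, with no input on $\delta_1$.

The argument needs at least three amplitudes. With one or two, $r$ and $v$ in general span the whole space and there is no equation $v\cdot n=0$. There is thus no conflict with Ref.~\cite{AJW}.

Some condition like (N) is also necessary. A model with finitely many waves violates (N), because $n$ is then a polynomial. Its distribution is unchanged by a common shift of all its phases, which is why a truncated analysis can give only phase differences.

\subsection{Reconstruction of the amplitude}

Let $p\not\equiv0$ be any solution of $p\cdot n=0$ of the kind allowed in Lemma~\ref{lem:key}, and put $u=p\times n$. Outside a finite set of points, $p=fv$ with $f\ne0$ and $n\ne0$. Then $u\cdot v=0$ and $u\cdot r=f|n|^2$. It follows that $Mu=f|n|^2h$ and $u^TMu=f^2|n|^4$, so that
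\begin{equation}
h\,h^T=\frac{(Mu)(Mu)^T}{u^TMu},\qquad u=p\times n .
\label{eq:rec}
\end{equation}
The left-hand side contains no complex conjugation. It fixes the analytic function $h$ up to one overall sign.

As an example, suppose that only the S and P waves rescatter, while infinitely many waves are produced. Then $v=(\alpha_1+\alpha_2z,\alpha_3,\alpha_4)^T$ with four real constants. By Eq.~\eqref{eq:n}, electron data must obey
\begin{equation}
2(\alpha_1+\alpha_2z)\,I_9+\sin\theta\,(2\alpha_3I_8-\alpha_4I_7)=0\qquad\text{for all } z .
\end{equation}
Under (N), any nonzero solution of this linear equation gives the exact amplitude through Eq.~\eqref{eq:rec}.

In the general case $p$ can be found from a finite eigenvalue problem, with the usual Tikhonov regularization. Let $\tilde M(z)$ be a positive semidefinite estimate of $M(z)$ with $\sup_z\|\tilde M-M\|\le\varepsilon$, and let $\tilde n$ be the corresponding estimate of $n$. Fix $\xi$ with $\xi_D<\xi<\xi_1$. For
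\begin{equation}
p(z)=\sum_{J=0}^Lp_J\sqrt{J+\tfrac12}\,P_J(z),\qquad p_J\in\mathbb R^3,
\label{eq:p}
\end{equation}
define
\begin{equation}
{\cal Q}(p)=\int_{-1}^1{\rm d}z\,(p\cdot\tilde n)^2+\mu\sum_{J=0}^Le^{2\xi J}|p_J|^2,
\qquad \mu=\varepsilon^2+e^{-2\xi L}.
\end{equation}

\begin{theorem}\label{th:conv}
Let $h$ be admissible and non-degenerate, and let $p$ minimize ${\cal Q}$ subject to $\sum_J|p_J|^2=1$. Evaluate the right-hand side of Eq.~\eqref{eq:rec} with $\tilde M$, $\tilde n$ and this $p$, setting it to zero where the denominator vanishes. As $\varepsilon\to0$ and $L\to\infty$, the result converges to $hh^T$ in $L^2[-1,1]$.
\end{theorem}

The minimizer is the lowest eigenvector of a real symmetric matrix of dimension $3(L+1)$. The proof is given in Appendix~\ref{app:conv}.

\subsection{Azimuthal moments with a D wave}

Theorem~\ref{th:unique} uses the distribution at fixed $q^2$. With limited statistics one prefers moments integrated over $q^2$, as in the Pais--Treiman method. We now show that this method has an exact extension to the D wave. In this subsection we set $m_l=0$, assume Eq.~\eqref{eq:watson}, and keep $J\le2$. Neither (A1) nor (N) is needed.

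The terms in $\cos\phi$ and $\sin\phi$ measure
\begin{equation}
A_0A_\|^*=\tfrac12I_4+\tfrac i4I_7,\qquad A_0A_\perp^*=\tfrac14I_5+\tfrac i2I_8 .
\end{equation}
They carry no small numerical prefactor.\footnote{For S and P waves the coefficient of $\cos\phi$ in ${\rm d}^3\Gamma/{\rm d}s\,{\rm d}q^2{\rm d}\phi$ is $\frac{3\pi}{16}\int I_5\,{\rm d}z=\frac{3\sqrt3\,\pi}{32\sqrt2}\re[A_0^{(0)}A_\perp^{(1)*}]$, and the prefactor is $0.36$. The value $0.037$ quoted in Ref.~\cite{SWZ} is too small by a factor $\pi^2$.}
For $T=\|$ or $\perp$, and any bounded real weight $\omega(q^2)$, we define two complex moments and one real moment:
\begin{align}
Z_+&=\frac5{32}\int{\rm d}q^2\,\omega\int_{-1}^1{\rm d}z\,\sin\theta\,(11-7z^2)\,A_0A_T^*,\nonumber\\
Z_-&=\frac{35}{32}\int{\rm d}q^2\,\omega\int_{-1}^1{\rm d}z\,\sin\theta\,(5z^2-1)\,A_0A_T^*,\nonumber\\
B&=\frac{15}{32}\int{\rm d}q^2\,\omega^2\int_{-1}^1{\rm d}z\,(3-7z^2)\,|A_T|^2 .
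\end{align}
Here $|A_{\perp,\|}|^2=(I_1+I_2\pm2I_3)/4$. We also write
\begin{equation}
\delta=\delta_0-\delta_1,\qquad\chi=\delta_2-\delta_1,\qquad\tau=\tan\chi,
\end{equation}
and
\begin{equation}
N_s=\im Z_++\tau\,\re Z_-,\qquad N_c=\re Z_++\tau^{-1}\,\im Z_- .
\end{equation}

\begin{theorem}\label{th:D}
Let $\sin2\chi\neq0$. The following statements hold for S, P and D waves of any size and any $q^2$ dependence.

(i) One has $N_s\cos\delta=N_c\sin\delta$. Thus, unless $N_s=N_c=0$,
\begin{equation}
\tan(\delta_0-\delta_1)=\frac{\im Z_++\tau\,\re Z_-}{\re Z_++\tau^{-1}\,\im Z_-}.
\label{eq:PTD}
\end{equation}

(ii) If three choices of $(T,\omega)$ give linearly independent vectors $y=(\re Z_+,\im Z_-,\im Z_+,\re Z_-)$, they determine both $\delta$ and $\chi$ modulo $\pi$.

(iii) For every weight with $B>0$, the S-wave spectrum obeys
\begin{equation}
\frac{{\rm d}\Gamma_S}{{\rm d}s}\ge\frac{\pi\,(N_s^2+N_c^2)}{B}.
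\label{eq:var}
\end{equation}
If $a_T^{(1)}\ne0$ for almost all $q^2$, the supremum of the right-hand side over $\omega$ equals ${\rm d}\Gamma_S/{\rm d}s$.
\end{theorem}

\pf By Eqs.~\eqref{eq:pw} and \eqref{eq:watson}, the part of $\int{\rm d}q^2\,\omega\,A_0A_T^*/\sin\theta$ that is even in $z$ is
\begin{equation}
c_1e^{i\delta}+c_2e^{i\chi}P_2(z)+c_3e^{-i\chi}z^2,
\label{eq:even}
\end{equation}
with the real coefficients
\begin{equation}
(c_1,c_2,c_3)=\frac1{4\sqrt2\,\pi}\int{\rm d}q^2\,\omega\,
\Big(\sqrt3\,a_0^{(0)}a_T^{(1)},\ \sqrt{15}\,a_0^{(2)}a_T^{(1)},\ 3\sqrt5\,a_0^{(1)}a_T^{(2)}\Big).
\end{equation}
The odd part does not contribute to $Z_\pm$. Using $\int_{-1}^1(1-z^2)z^{2j}{\rm d}z=4/3,\ 4/15,\ 4/35$ for $j=0,1,2$, we find
\begin{equation}
Z_+=2c_1e^{i\delta}-\tfrac12c_2e^{i\chi}+\tfrac13c_3e^{-i\chi},\qquad
Z_-=\tfrac12c_2e^{i\chi}+\tfrac13c_3e^{-i\chi}.
\label{eq:Z}
\end{equation}
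Both $c_2$ and $c_3$ cancel in $N_s$ and $N_c$, leaving
\begin{equation}
N_s=2c_1\sin\delta,\qquad N_c=2c_1\cos\delta .
\end{equation}
This proves (i).

By (i), every $y$ is orthogonal to $(\sin\delta,\ \tau^{-1}\sin\delta,\ -\cos\delta,\ -\tau\cos\delta)$. Three independent vectors fix this normal up to a factor. The ratios of its components give $\tan\delta$ and $\tau$, which proves (ii).

The same integrals give $B=\frac3{8\pi}\int{\rm d}q^2\,(\omega a_T^{(1)})^2$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}
\frac{\pi(N_s^2+N_c^2)}{B}
=\frac{\big(\int{\rm d}q^2\,\omega\,a_T^{(1)}a_0^{(0)}\big)^2}{\int{\rm d}q^2\,\big(\omega\,a_T^{(1)}\big)^2}
\le\int{\rm d}q^2\,\big(a_0^{(0)}\big)^2=\frac{{\rm d}\Gamma_S}{{\rm d}s}.
\end{equation}
To approach equality, take $\omega=a_0^{(0)}/a_T^{(1)}$ where this ratio is smaller than $\Lambda$ in modulus and $\omega=0$ elsewhere, and let $\Lambda\to\infty$. \epf

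Without a D wave $Z_-=0$, and Eq.~\eqref{eq:PTD} reduces to the Pais--Treiman formula. In Eq.~\eqref{eq:PTD}, $\tau$ may be taken from $\pi\pi$ scattering or from part (ii). By Eq.~\eqref{eq:Z}, the vectors $y$ are independent whenever the triples $(c_1,c_2,c_3)$ are, so two $q^2$ bins and the two choices of $T$ can suffice. Cauchy--Schwarz bounds on S--P interference are known from $B\to K\pi\ell^+\ell^-$~\cite{Hofer,Alguero}. Equation~\eqref{eq:var} differs from them in being free of the D wave and in being saturated by the choice of weight.

The effect removed by Eq.~\eqref{eq:PTD} is linear in the D-wave amplitudes~\cite{CKS}. The usual method takes the phase $\delta_{\rm PT}$ of
\begin{equation}
\int{\rm d}q^2\,\omega\int_{-1}^1{\rm d}z\,A_0A_T^*
=\frac\pi2\Big(c_1e^{i\delta}-\frac18c_2e^{i\chi}+\frac14c_3e^{-i\chi}\Big).
\end{equation}
At fixed $q^2$, and to first order in the D wave,
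\begin{equation}
\delta_{\rm PT}-\delta=\frac{\sqrt5}{8}\frac{a_0^{(2)}}{a_0^{(0)}}\sin(\delta_0-\delta_2)
-\frac{\sqrt{15}}{4}\frac{a_0^{(1)}a_T^{(2)}}{a_T^{(1)}a_0^{(0)}}\sin(\delta_0+\delta_2-2\delta_1).
\end{equation}
For illustration, take $|a_0^{(1)}|=|a_T^{(1)}|$ and a transverse D wave with $1\%$ of the S-wave rate. The shift can then reach $5.5^\circ$.

Theorem~\ref{th:D} cannot be carried one wave further. In Appendix~\ref{app:F} we show that for $J\le3$, generic phases and unconstrained form factors, $\delta_0$ can be varied continuously while $\delta_{1,2,3}$ and the whole $q^2$-integrated distribution stay fixed. Beyond the D wave one therefore needs information on the $q^2$ dependence, as in Theorem~\ref{th:unique}.

\subsection{Theoretical uncertainties}

The results above contain no heavy-to-light form factor, pion scalar form factor or matching prescription, so the corresponding uncertainties of Ref.~\cite{SWZ} do not arise. They express the S-wave rate and the phases through data, and are not new numerical predictions. Three kinds of limitation remain.

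First, Theorems~\ref{th:unique} and \ref{th:conv} assume (A1), (A2) and (N). They use the Watson theorem only to establish (A2) and to identify the phases with $\delta_J$. Arbitrary phases in finitely many waves change $v$ by a polynomial and preserve (A2). Equation~\eqref{eq:GS} therefore also holds with $\rho$--$\omega$ mixing in the P wave and with $K\bar K$ inelasticity in the S wave, as long as (N) is satisfied. Photonic corrections affect all waves and must be removed beforehand.

Second, Theorem~\ref{th:D} uses the Watson theorem in full and neglects $J\ge3$. It is subject to corrections near the $\omega$ mass and where inelasticity matters. Its statistical errors grow as $\sin2\chi\to0$, which happens at threshold and close to the $\rho$ peak.

Finally, Theorem~\ref{th:conv} gives convergence but no rate. The information on the common phase is carried by the small higher waves. We therefore expect individual phases to require much larger samples than phase differences. We have made no sensitivity study, and we regard Theorem~\ref{th:D} as the result closest to experimental use.

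\section{Conclusions}

We have inverted the angular distribution of $D^-\to\pi^+\pi^-\ell\bar\nu$ without truncating the partial-wave series. The finite range of the $\pi\pi$ interaction makes the imaginary part of the amplitude analytic beyond the crossed-channel $D\pi$ threshold. For a non-degenerate amplitude this removes the continuum ambiguity, in both the electron and the muon mode. The S-wave branching fraction and the individual phase shifts then follow from Eqs.~\eqref{eq:GS}, \eqref{eq:deltaJ} and \eqref{eq:rec}, with no form-factor input.

For the electron mode we have also extended the Pais--Treiman formula exactly to the D wave, and obtained a variational formula for the S-wave spectrum. These two results use only kinematics and the Watson theorem. They therefore apply as well to the elastic regions of $D\to K\pi e\nu$ and $B\to D\pi e\nu$, which can be studied at BESIII, Belle~II and a future tau-charm factory.

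\appendix

\section{Convergence of the reconstruction}
\label{app:conv}

We prove Theorem~\ref{th:conv}. For a function expanded as in Eq.~\eqref{eq:p}, with finitely or infinitely many terms, write
\begin{equation}
\|p\|^2=\sum_J|p_J|^2=\int_{-1}^1{\rm d}z\,|p|^2,\qquad \|p\|_\xi^2=\sum_Je^{2\xi J}|p_J|^2 .
\end{equation}
The letter $K$ denotes constants independent of $\varepsilon$ and $L$.

Since $\xi<\xi_1$, the norm $\|v\|_\xi$ is finite. The truncation $v_L$ of $v$ at order $L$ obeys $\|v-v_L\|\le e^{-\xi L}\|v\|_\xi$. From $v\cdot n=0$ we have
\begin{equation}
v_L\cdot\tilde n=(v_L-v)\cdot n+v_L\cdot(\tilde n-n),
\end{equation}
and therefore ${\cal Q}(v_L)\le K\mu$. Also $\|v_L\|\to\|v\|$, which is nonzero because $n\not\equiv0$. For large $L$ the normalized minimizer thus satisfies ${\cal Q}(p)\le K\mu$, which gives
\begin{equation}
|p_J|\le Ke^{-\xi J},\qquad \int_{-1}^1{\rm d}z\,(p\cdot\tilde n)^2\le K\mu\to0 .
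\label{eq:bounds}
\end{equation}

Take any sequence with $\varepsilon\to0$ and $L\to\infty$. It has a subsequence on which every $p_J$ converges. By the first bound in Eq.~\eqref{eq:bounds} and $|P_J|\le1$, the functions $p$ then converge uniformly on $[-1,1]$. The limit $p_\infty$ is real, analytic in $E(\xi)$, and has unit norm. The second bound gives $p_\infty\cdot n=0$.

Equation~\eqref{eq:rec} therefore holds for $p_\infty$, with a denominator that is positive outside a finite set. Along the subsequence the estimate converges to $hh^T$ almost everywhere. It is uniformly bounded, because $|\tilde Mu|^2\le\|\tilde M\|\,u^T\tilde Mu$ for real $u$ and positive semidefinite $\tilde M$. Dominated convergence gives convergence in $L^2$. Every sequence has a subsequence with this same limit, which proves the theorem.

\section{The F wave in $q^2$-integrated data}
\label{app:F}

Let $m_l=0$ and $J\le3$. Collect the ten real functions $a_i^{(J)}(q^2)$ in a vector $a$. We assume that they are linearly independent, so that $R=\int{\rm d}q^2\,aa^T$ is positive definite. The integrated distribution depends only on $R$ and the phases. With $\psi=\delta_0-\delta_3$, we call the phases generic if the following quantities are all nonzero:
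\begin{equation}
\cos(\delta_0-\delta_{1,2,3}),\qquad \sin(\delta_0-\delta_2),\qquad \sin2\chi,\qquad
\kappa=\sin(\delta-\psi)+5\tau\cos\delta\cos\psi-5\tau^{-1}\sin\delta\sin\psi .
\end{equation}

Replace $\delta_0$ by a nearby value $\delta_0'$. This phase enters the distribution in three places, which involve disjoint entries of $R$. In $A_0A_T^*$ we denote the term containing $a_0^{(J)}a_T^{(J')}$ by $(J,J')$.
\begin{enumerate}
\item In $|A_0|^2$, the entry $\int{\rm d}q^2\,a_0^{(0)}a_0^{(J)}$ multiplies $\cos(\delta_0-\delta_J)$. Rescaling the entry compensates the change.

\item In the odd part of $A_0A_T^*/\sin\theta$, the term $(0,2)$ is a real multiple of $e^{i(\delta_0-\delta_2)}z$. We rescale it so that its imaginary part is unchanged. The change of its real part is absorbed by the term $(1,1)$, which is a real multiple of $z$.

\item In the even part, the terms $(0,1)$, $(2,1)$, $(1,2)$ and $(0,3)$ are real multiples of
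\begin{equation}
e^{i\delta},\qquad e^{i\chi}P_2,\qquad e^{-i\chi}z^2,\qquad e^{i\psi}P_3'=e^{i\psi}(1+5P_2).
\end{equation}
The first three are independent over the reals by Eq.~\eqref{eq:Z}, and the functional $N_s\cos\delta-N_c\sin\delta$ vanishes on them. The fourth has $Z_+=-\frac12e^{i\psi}$ and $Z_-=\frac52e^{i\psi}$, so the functional takes the value $\kappa/2\ne0$ on it. The four functions are thus a basis of the four-dimensional real space of complex even polynomials of degree at most two. They remain a basis at $\delta_0'$, and we expand the original sum in the new basis.
\end{enumerate}

These steps define a real symmetric matrix $R'$ that tends to $R$ as $\delta_0'\to\delta_0$. It is therefore positive definite for $\delta_0'$ close enough to $\delta_0$. The real functions $a'=R'^{1/2}R^{-1/2}a$ obey $\int{\rm d}q^2\,a'a'^T=R'$. With the phases $(\delta_0',\delta_1,\delta_2,\delta_3)$, they reproduce the $q^2$-integrated distribution exactly.

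\end{document}
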